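\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\fw}{\mathfrak w}

\title[A short proof of Kim's degree bound]
{Prescribed $p$-Class Tower Groups by One Cyclic Base Change:\\
A Short Proof of Kim's Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32; Secondary 11R29, 11R37, 20D15}
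\keywords{$p$-class field tower, Ozaki's theorem, Scholz--Reichardt method,
ray class group, Minkowski unit}

\begin{document}

\begin{abstract}
By a theorem of Ozaki, each finite $p$-group $G$ is the $p$-class tower
group of some number field.  For odd $p$ and $|G|=p^n$, Kim recently
bounded the least degree $\tau_p(G)$ of such a field in terms of $n$ and
the Frattini length $\ell_\Phi(G)$.  We give a short proof, by classical
class field theory, of the inequality
\[
 \tau_p(G)\leq
 \exp(G)\,p^{\left\lceil\log_p\left(\binom{n+2}{2}+1\right)\right\rceil}.
\]
It contains Kim's bound, because the exponent $\exp(G)$ divides
$p^{\ell_\Phi(G)}$.  The field constructed is a cyclic extension, of degree
$\exp(G)$, of a layer of the cyclotomic $\Z_p$-extension of $\Q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For an odd prime $p$, Scholz \cite{Scholz} and Reichardt \cite{Reichardt}
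realized all finite $p$-groups as Galois groups over $\Q$.  A base change
that absorbs the ramification turns such a realization into an unramified
one; see, for instance, \cite{KimKoenig}.  It is harder to make the
resulting extension equal to the maximal unramified pro-$p$ extension
$L_p(F)$ of its base field $F$.  Ozaki \cite{Ozaki} showed that this can be
done for every finite $p$-group $G$, so that
\[
 \tau_p(G)=\min\{[F:\Q]:\Gal(L_p(F)/F)\simeq G\}
\]
is defined.  Hajir, Maire and Ramakrishna \cite{HMR} simplified his
argument and obtained
\begin{equation}\label{eq:HMR}
 \tau_p(G)\leq p^2|G|.
\end{equation}

Write $\Phi(H)=H^p[H,H]$, and let $\ell_\Phi(G)$ be the number of times
$\Phi$ must be applied to $G$ to reach the trivial group.  This article
gives a simpler proof of the following theorem of Kim
\cite[Theorem~1.1]{Kim}.

\begin{theorem}\label{thm:main}
For $p$ odd and $G$ a group of order $p^n>1$, one has
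\begin{equation}\label{eq:main-bound}
 \tau_p(G)\leq
 p^{\ell_\Phi(G)+
 \left\lceil\log_p\left(\binom{n+2}{2}+1\right)\right\rceil}
\end{equation}
and
\begin{equation}\label{eq:min-bound}
 \tau_p(G)\ll_p
 \min\left\{|G|,\ p^{\ell_\Phi(G)}(1+\log_p|G|)^2\right\}.
\end{equation}
\end{theorem}

We deduce it from a stronger statement, which replaces $p^{\ell_\Phi(G)}$
by the exponent of $G$.

\begin{theorem}\label{thm:cyclic}
Let $p$ and $G$ be as above.  Let $k$ be a number field with $p\nmid h(k)$
and $\mu_p\not\subset k$ whose unit group has rank at least
$\binom{n+2}{2}$.  Then $k$ has a cyclic extension $F$ of degree $\exp(G)$,
unramified outside a set of $n+1$ primes not dividing $p$, such that
$\Gal(L_p(F)/F)\simeq G$.
\end{theorem}

The proofs in \cite{Ozaki,HMR,Kim} change the base field at every step of
an induction.  To save degree, Kim treats a whole Frattini layer in one
step.  These layers need not be central, and his argument uses the
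Ritter--Weiss Tate sequence, a comparison with the fundamental class in
$H^3$, the Shafarevich--Weil theorem, a formula for the number of Minkowski
units, and a maximality criterion involving exterior squares of
decomposition groups.

We keep the base field fixed, so that additional steps cost no degree and
each step can be central and cyclic.  None of the tools just listed is then
needed.  Put $q=\exp(G)$.  Adding one prime at a time to a set $S$, we
realize $G\times C_q$ as the Galois group of the \emph{maximal} pro-$p$
extension of $k$ unramified outside $S$, with all inertia groups meeting
$G$ trivially.  The fixed field of $G$ is the required $F$.  There are $n+1$
steps, and maximality at the $i$th step uses up at most $i$ units.  This
accounts for the number $1+2+\cdots+(n+1)=\binom{n+2}{2}$.

Several ideas are taken from earlier work.  Correcting a central lift with
one auxiliary prime is the Scholz--Reichardt method \cite[\S2.1]{Serre};
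for a version with prescribed local lifts over fields not containing
$\mu_p$, see \cite{HLMR}.  Keeping a ray class group small by matching
Minkowski units with generators $s_j-1$ of the augmentation ideal is the
idea of the stability theorem in \cite[\S3.1]{HMR}, which builds on
\cite{Ozaki}.  The group-ring-valued residue map appears in \cite{Kim}, and
all three of these papers absorb ramification in an extra factor $C_p$.
What we add is that the Scholz--Reichardt prime can itself be chosen to
preserve maximality (Proposition~\ref{prop:step}), so that one base change
at the end suffices.

Section~\ref{sec:preliminaries} collects four lemmas from class field
theory.  The inductive step occupies Section~\ref{sec:construction}, and
both theorems are proved in Section~\ref{sec:proof}.

\section{Some preliminary results}\label{sec:preliminaries}

From now on $p$ is odd, and $k$ is a number field with $p\nmid h(k)$ and
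$\mu_p\not\subset k$.  Primes are finite primes, and $p$-extensions are
Galois.  Infinite places split in a $p$-extension, and no $p$-extension of
$k$ contains $\mu_p$.

Let $\cG$ be the absolute Galois group of $k$, and fix a decomposition
group $\cG_v$ at each prime $v$.  All homomorphisms are continuous.  A
homomorphism defined on $\cG$ \emph{cuts out} the fixed field of its
kernel.  By local reciprocity, we regard characters of $\cG_v$ as
characters of $k_v^\times$; restriction to inertia then corresponds to
restriction to $\cO_v^\times$.  The letter $S$ denotes a finite set of
primes of $k$ not dividing $p$.  We write $\cO_{k,S}^\times$ for the group
of $S$-units, and $k_S$ for the maximal pro-$p$ extension of $k$ unramified
outside $S$.

\subsection{Ray class groups and norms of units}

Let $K\subset k_S$ be a finite $p$-extension of $k$, and let $\mathfrak m$
be the product of the primes of $K$ above $S$.  Denote by $A(K,S)$ the
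$p$-part of the ray class group of $K$ modulo $\mathfrak m$, and put
\[
 E(K,S)=\{u\in\cO_K^\times:u\equiv1\bmod\mathfrak m\}.
\]
The field $k_S$ is also the maximal pro-$p$ extension of $K$ unramified
outside $S$, and its ramification is tame.  Therefore
\begin{equation}\label{eq:artin}
 A(K,S)\simeq\Gal(k_S/K)^{\mathrm{ab}}.
\end{equation}
If $K=k_S$, then $A(K,S)=0$.  In that case, for a prime $w\notin S$ of $k$
not dividing $p$, the ray class sequence gives
\begin{equation}\label{eq:ray}
 A(K,S\cup\{w\})\simeq
 \bigl((\cO_K/w\cO_K)^\times/\im E(K,S)\bigr)\otimes\Z_p.
\end{equation}

\begin{lemma}\label{lem:norm}
Suppose that $L=k_S$ is a finite cyclic extension of $K$.  Then every
$u\in E(K,S)$ has a power, with exponent prime to $p$, in
$\Nm_{L/K}E(L,S)$.
\end{lemma}

\begin{proof}
In the id\`ele group $J_L$, let $\cU$ consist of the id\`eles that are
units at all primes and principal units at the primes above $S$.  Then
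$\cU\cap L^\times=E(L,S)$, and $h=[J_L:L^\times\cU]$ is prime to $p$
because $A(L,S)=0$.

We have $u=\Nm_{L/K}y$ for some $y\in\cU$.  Indeed, outside $S$ the local
extensions are unramified, so units are norms of units; above $S$, the
groups of principal units are $p$-divisible.  By Hasse's norm theorem,
$u=\Nm_{L/K}x$ for some $x\in L^\times$.  Hilbert's Theorem~90 for id\`eles
gives $y=xz^{\sigma-1}$, where $z\in J_L$ and $\sigma$ generates
$\Gal(L/K)$.  Write $z^h=bz_1$ with $b\in L^\times$ and $z_1\in\cU$.  Then
\[
 x^hb^{\sigma-1}=y^hz_1^{1-\sigma}
\]
lies in $L^\times\cap\cU$ and has norm $u^h$.
\end{proof}

\subsection{Prescribed power residues}

\begin{lemma}\label{lem:residues}
Let $K/k$ be a finite $p$-extension with group $Q$, and let $\nu>1$ be a
power of $p$.  Let $u_0,\ldots,u_d\in K^\times$ and
$x_1,\ldots,x_t\in k^\times$, and assume that the elements $\Nm_{K/k}u_j$
and $x_i$ together are linearly independent in $k^\times/k^{\times p}$.
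Assign an arbitrary value in $\Z/\nu$ to each member of the family
\begin{equation}\label{eq:family}
 gu_j\quad(g\in Q,\ 0\leq j\leq d),\qquad x_i\quad(1\leq i\leq t).
\end{equation}
Then infinitely many primes $\fw$ of $K$, completely split over $k$, admit
a surjective homomorphism $\varphi:(\cO_K/\fw)^\times\to\Z/\nu$ taking the
assigned values.
\end{lemma}

\begin{proof}
Put $L=K(\mu_\nu)$.  Both maps
\[
 k^\times/k^{\times p}\longrightarrow K^\times/K^{\times p}
 \longrightarrow L^\times/L^{\times p}
\]
are injective.  For the first, if $z\in K^\times$ and $z^p\in k$, then
$gz/z\in\mu_p\cap K=1$ for all $g\in Q$.  For the second, if
$y\in K^\times$ is not a $p$th power, then $K(\sqrt[p]{y})/K$ has degree
$p$ and is not normal, so it does not lie in the abelian extension $L/K$.

The linear relations among the elements \eqref{eq:family} in
$K^\times/K^{\times p}$ form a $Q$-submodule of $\Fp[Q]^{d+1}\oplus\Fp^t$.
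If this submodule were nonzero, the $p$-group $Q$ would fix a nonzero
vector in it.  A fixed vector is a relation among the $\Nm_{K/k}u_j$ and
the $x_i$, and so is zero by the first injection.  Hence the family
\eqref{eq:family} is independent in $K^\times/K^{\times p}$, and therefore
in $L^\times/L^{\times p}$.

Fix a generator $\zeta$ of $\mu_\nu$.  By Kummer theory, some automorphism
over $L$ multiplies the $\nu$th root of each member of \eqref{eq:family} by
$\zeta$ raised to the assigned value.  By Chebotarev's theorem, it is the
Frobenius of infinitely many primes $\mathfrak W\nmid p$ of $L$ that are
completely split over $k$ and at which the elements \eqref{eq:family} are
units.  Let $\fw$ be the prime of $K$ below $\mathfrak W$, and define
$\varphi$ by
$y^{(\Nm\fw-1)/\nu}\equiv\zeta^{\varphi(y)}\bmod\mathfrak W$.
\end{proof}

\subsection{Two local-global principles}

\begin{lemma}\label{lem:character}
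Let $m$ be a power of $p$.  Suppose given characters
$\chi_v:k_v^\times\to\Z/m$ for $v\in S$ and $\chi_v:\cO_v^\times\to\Z/m$
for $v\notin S$, almost all zero, such that $\sum_v\chi_v$ vanishes on
$\cO_{k,S}^\times$.  Then some character $\chi:\cG\to\Z/m$ induces every
$\chi_v$.
\end{lemma}

\begin{proof}
The sum is a character of the group $J_{k,S}$ of $S$-id\`eles, taken to be
zero at the infinite places.  It factors through
$J_{k,S}/\cO_{k,S}^\times$, an open subgroup of the id\`ele class group
whose index divides $h(k)$.  As $h(k)$ is invertible in $\Z/m$, the
character extends to the id\`ele class group.  Now apply global
reciprocity.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $P\to Q$ be a surjection of finite $p$-groups with kernel of order $p$.
A homomorphism $\cG\to Q$ lifts to $P$ if its restriction to each $\cG_v$
does.
\end{lemma}

\begin{proof}
The obstruction is a class in $H^2(\cG,\Z/p)$ that vanishes at every prime.
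Over the totally complex field $k(\mu_p)$ it becomes a locally trivial
element of the $p$-torsion of the Brauer group, which is zero by the
Albert--Brauer--Hasse--Noether theorem.  Restriction to $k(\mu_p)$ is
injective, since $p\nmid[k(\mu_p):k]$.
\end{proof}

\section{The main construction}\label{sec:construction}

When $k_S/k$ is finite, we count the available units by
\[
 \lambda(S)=\dim_{\Fp}\im\bigl(
 \Nm_{k_S/k}:E(k_S,S)\longrightarrow k^\times/k^{\times p}\bigr).
\]
Our hypotheses on $k$ imply that $k_\emptyset=k$ and that
$\lambda(\emptyset)$ is the rank of $\cO_k^\times$.

\begin{proposition}\label{prop:step}
Let $1\to Z\to P\to Q\to1$ be a central extension of finite $p$-groups,
with $Z$ cyclic of order $m>1$.  Assume that $m=p$ or that the extension
splits, and let $q\geq m$ be a power of $p$.  Let $\rho:\cG\to Q$ be a
surjection that cuts out $k_S$, and for each $v\in S$ let
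$\rho_v:\cG_v\to P$ be a lift of $\rho|_{\cG_v}$.  Suppose that $Q$ is
generated by $s_1,\ldots,s_d$, where $d\geq0$, and that
$\lambda(S)\geq d+1$.

Then there are a prime $w\notin S$ with $\Nm w\equiv1\bmod q$ and a
surjective lift $\rho':\cG\to P$ of $\rho$ such that, with
$S'=S\cup\{w\}$,
\begin{enumerate}
\item $\rho'|_{\cG_v}=\rho_v$ for all $v\in S$, and $\rho'(\cG_w)=Z$;
\item $\rho'$ cuts out $k_{S'}$;
\item $\lambda(S')\geq\lambda(S)-(d+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=k_S$.  Identify $Q$ with $\Gal(K/k)$ and $Z$ with $\Z/m$.

\smallskip
\emph{A first lift.}
For $v\notin S$, lifting the image of Frobenius gives an unramified lift
$\rho_v:\cG_v\to P$ of $\rho|_{\cG_v}$.  By Lemma~\ref{lem:lift}, or by the
splitting, $\rho$ has a lift $\widetilde\rho:\cG\to P$.  At those
$v\notin S$ where $\widetilde\rho$ is unramified, we take
$\rho_v=\widetilde\rho|_{\cG_v}$.  Since $Z$ is central, for every $v$ we
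have
\[
 \rho_v=\widetilde\rho|_{\cG_v}\cdot\chi_v
\]
with a character $\chi_v:\cG_v\to Z$, and almost all $\chi_v$ are zero.
Put
\[
 \psi=-\sum_v\chi_v:\cO_{k,S}^\times\longrightarrow\Z/m.
\]

\smallskip
\emph{The choice of $w$.}
As $\lambda(S)\geq d+1$, there are $u_0,\ldots,u_d\in E(K,S)$ whose norms
to $k$ are independent modulo $p$th powers.  Complete these norms by
$S$-units $x_1,\ldots,x_t$ to a basis of
$\cO_{k,S}^\times/\cO_{k,S}^{\times p}\subset k^\times/k^{\times p}$.  Let
$a_j\in\{1,\ldots,m\}$ represent $\psi(\Nm_{K/k}u_j)$.

Apply Lemma~\ref{lem:residues} with $\nu=pq$.  We obtain a prime
$w\notin S$ of $k$, split completely in $K$ and unramified for
$\widetilde\rho$, a prime $\fw\mid w$ of $K$, and a surjection
\[
 \varphi:(\cO_K/\fw)^\times=(\cO_k/w)^\times\longrightarrow\Z/pq
\]
such that $\varphi(x_i)\equiv\psi(x_i)\bmod m$ for all $i$, and such that
the map
\[
 \Lambda:(\cO_K/w\cO_K)^\times\longrightarrow R=(\Z/pq)[Q],
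 \qquad
 \Lambda(y)=\sum_{g\in Q}\varphi(g^{-1}y)\,g,
\]
satisfies
\begin{equation}\label{eq:prescription}
 \Lambda(u_0)=a_0,\qquad
 \Lambda(u_j)=s_j-1+a_j\quad(1\leq j\leq d).
\end{equation}
The surjectivity of $\varphi$ shows that $\Nm w\equiv1\bmod pq$.

\smallskip
\emph{Proof of} (1).
Summing the coefficients in \eqref{eq:prescription} gives
$\varphi(\Nm_{K/k}u_j)=a_j$ for $0\leq j\leq d$.  The $\Nm_{K/k}u_j$ and
the $x_i$ generate $\cO_{k,S}^\times$ modulo $p$th powers, hence modulo
$m$th powers.  Thus $\varphi\equiv\psi\bmod m$ on $\cO_{k,S}^\times$.
Replace $\chi_w$, which was zero, by the character $\varphi\bmod m$ of
$\cO_w^\times$.  The new family satisfies the hypothesis of
Lemma~\ref{lem:character}.  Let $\chi:\cG\to Z$ be the resulting character,
and put $\rho'=\widetilde\rho\cdot\chi$.

This lift of $\rho$ agrees with $\rho_v$ on $\cG_v$ for $v\in S$, and on
inertia for $v\notin S'$.  In particular, it is unramified outside $S'$.
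It maps the inertia group at $w$ onto $Z$, so it is surjective.  As $w$
splits completely in $K$, we have $\rho'(\cG_w)=Z$.  This proves (1).  The
field $K'$ cut out by $\rho'$ lies in $k_{S'}$ and is cyclic of degree $m$
over $K$.

\smallskip
\emph{Proof of} (2).
Let $U\subset E(K,S)$ be the subgroup generated by all the $gu_j$, and put
\[
 B=\bigl((\cO_K/w\cO_K)^\times/\im U\bigr)\otimes\Z_p.
\]
The map $\Lambda$ is $Q$-equivariant.  Since $w$ splits completely, the
Chinese remainder theorem shows that it identifies
$(\cO_K/w\cO_K)^\times\otimes\Z/pq$ with $R$.  Hence
\[
 B/pqB\simeq R\Big/\sum_{j=0}^dR\,\Lambda(u_j).
\]
By \eqref{eq:prescription}, the class $\epsilon$ of $1$ in this module
satisfies
\[
 s_j\epsilon=(1-a_j)\epsilon\quad(1\leq j\leq d),
 \qquad a_0\epsilon=0.
\]
Thus $\Z\epsilon$ is $Q$-stable, so it is the whole module, and its order
is at most $a_0\leq m$.  Since $m<pq$, the finite abelian $p$-group $B$ is
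itself cyclic of order at most $m$.  On the other hand, \eqref{eq:ray} and
\eqref{eq:artin} give surjections
\begin{equation}\label{eq:squeeze}
 B\twoheadrightarrow A(K,S')\simeq\Gal(k_{S'}/K)^{\mathrm{ab}}
 \twoheadrightarrow\Gal(K'/K)\simeq\Z/m.
\end{equation}
Both are therefore isomorphisms.  By Burnside's basis theorem, a pro-$p$
group with cyclic abelianization is procyclic.  So $\Gal(k_{S'}/K)$ has
order $m$, and $k_{S'}=K'$.

\smallskip
\emph{Proof of} (3).
The first map in \eqref{eq:squeeze} being injective, $U$ and $E(K,S)$ have
the same image in $(\cO_K/w\cO_K)^\times\otimes\Z_p$.  Every element of
$E(K,S)$ thus has a power, with exponent prime to $p$, in $U\cdot E(K,S')$.
By (2) and Lemma~\ref{lem:norm}, applied to $S'$, it has such a power in
\[
 U\cdot\Nm_{K'/K}E(K',S').
\]
Take norms to $k$.  As $\Nm_{K/k}U$ is generated by $d+1$ elements, we
obtain $\lambda(S)\leq(d+1)+\lambda(S')$.
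\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Put $q=\exp(G)$ and $\Gamma=G\times\langle c\rangle$, where $c$ has order
$q$.  Choose a central series
\[
 G=G_0\supset G_1\supset\cdots\supset G_n=1
\]
with factors of order $p$, and elements $g_i\in G_{i-1}$ generating
$G_{i-1}/G_i$.  Define quotients and elements of $\Gamma$ by
\begin{align*}
 Q_i&=G/G_i\quad(0\leq i\leq n), & Q_{n+1}&=\Gamma,\\
 \gamma_i&=(g_i,c)\quad(1\leq i\leq n), & \gamma_{n+1}&=(1,c).
\end{align*}
The kernel of $Q_i\to Q_{i-1}$ is central and is generated by the image of
$\gamma_i$.  In particular, $Q_i$ is generated by $i$ elements.  The kernel
has order $p$ for $i\leq n$, and the extension splits for $i=n+1$.  Since
$g_i^q=1$, each $\gamma_i$ has order $q$, and
\begin{equation}\label{eq:transverse}
 \langle\gamma_i\rangle\cap G=1.
\end{equation}

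For $0\leq i\leq n+1$, we construct a set $S_i=\{v_1,\ldots,v_i\}$, a
surjection $\rho_i:\cG\to Q_i$, and homomorphisms
$\theta_j:\cG_{v_j}\to\langle\gamma_j\rangle$ for $1\leq j\leq i$, such
that
\begin{enumerate}
\item[(a)] $\rho_i|_{\cG_{v_j}}$ is the composite of $\theta_j$ with
$\Gamma\to Q_i$, for $1\leq j\leq i$;
\item[(b)] $\rho_i$ cuts out $k_{S_i}$;
\item[(c)] $\lambda(S_i)\geq\sum_{j=i+1}^{n+1}j$.
\end{enumerate}
For $i=0$, these conditions hold by the hypotheses on $k$.

Suppose that they hold for some $i\leq n$.  Then $\lambda(S_i)\geq i+1$.
Apply Proposition~\ref{prop:step} to $Q_{i+1}\to Q_i$ with $d=i$, taking as
local lifts the composites of the $\theta_j$ with $\Gamma\to Q_{i+1}$.
This yields $v_{i+1}=w$ and $\rho_{i+1}=\rho'$, and it remains only to
define $\theta_{i+1}$.  The group $\rho_{i+1}(\cG_w)$ is the image in
$Q_{i+1}$ of $\langle\gamma_{i+1}\rangle\simeq\Z/q$.  Hence
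$\rho_{i+1}|_{\cG_w}$ factors through $k_w^\times/k_w^{\times q}$.  Because
$\Nm w\equiv1\bmod q$, this group is a free $\Z/q$-module of rank two.  So
$\rho_{i+1}|_{\cG_w}$ lifts to a homomorphism
$\theta_{i+1}:\cG_w\to\langle\gamma_{i+1}\rangle$, as required.

Now put $S=S_{n+1}$ and $M=k_S$, so that $\Gal(M/k)\simeq\Gamma$.  The
field $F=M^G$ is cyclic of degree $q$ over $k$.  By (a), every inertia
group of $M/k$ is conjugate to a subgroup of some
$\langle\gamma_j\rangle$.  By \eqref{eq:transverse}, it meets the normal
subgroup $G$ trivially.  Thus $M/F$ is unramified, and $M\subset L_p(F)$.
Conversely, $M$ is the maximal pro-$p$ extension of $F$ unramified outside
$S$, so $L_p(F)\subset M$.  Therefore $\Gal(L_p(F)/F)\simeq G$.
\end{proof}

A suitable base field is supplied by a well-known result of Iwasawa
\cite{Iwasawa}, whose proof we recall.

\begin{lemma}\label{lem:base}
The subfield $k$ of degree $p^r$ in $\Q(\mu_{p^{r+1}})$ is totally real,
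and its class number is prime to $p$.
\end{lemma}

\begin{proof}
The field is Galois of odd degree over $\Q$, hence totally real.  Its
Hilbert $p$-class field $H$ is a $p$-extension of $\Q$ unramified outside
$p$.  If an inertia group at $p$ were a proper subgroup of $\Gal(H/\Q)$, it
would lie in a normal subgroup of index $p$, and $\Q$ would have an
unramified extension of degree $p$.  So $p$ is totally ramified in $H$,
which forces $H=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=\left\lceil\log_p\left(\binom{n+2}{2}+1\right)\right\rceil$ in
Lemma~\ref{lem:base}.  The field $k$ does not contain $\mu_p$, and its unit
rank is $p^r-1\geq\binom{n+2}{2}$.  By Theorem~\ref{thm:cyclic},
\begin{equation}\label{eq:exponent-bound}
 \tau_p(G)\leq\exp(G)\,p^r
 <p\exp(G)\left(\binom{n+2}{2}+1\right).
\end{equation}
For $g\in G$ we have $g^{p^i}\in\Phi^i(G)$ for all $i$, so $\exp(G)$
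divides $p^{\ell_\Phi(G)}$.  This gives \eqref{eq:main-bound} and the
second bound in \eqref{eq:min-bound}.  As in \cite{Kim}, the first bound in
\eqref{eq:min-bound} is the published inequality \eqref{eq:HMR}.
\end{proof}

\begin{corollary}\label{cor:exponent}
For finite $p$-groups $G$ of exponent at most $q$, one has
\[
 \tau_p(G)\ll_{p,q}(1+\log_p|G|)^2.
\]
\end{corollary}

\begin{proof}
This is immediate from \eqref{eq:exponent-bound}.
\end{proof}

The corollary does not follow from \eqref{eq:main-bound}.  For $p\geq5$,
finite groups of exponent $p$ have unbounded derived length
\cite{Razmyslov}, and hence unbounded Frattini length.

\begin{remark}
The inequality \eqref{eq:HMR} was used only for the term $|G|$ in
\eqref{eq:min-bound}, and the construction above gives that term as well.
For every odd $m$, the map $H^2(\cG,\Z/m)\to\prod_vH^2(\cG_v,\Z/m)$ is
injective \cite[\S9.1]{NSW}.  With this in place of Lemma~\ref{lem:lift},
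Proposition~\ref{prop:step} holds for every cyclic central kernel.  In
\eqref{eq:exponent-bound} we may then replace $n$ by the length of any
central series of $G$ with cyclic factors.

Let $g\in G$ have order $\exp(G)$, and write $[G:\langle g\rangle]=p^a$.
The cyclic group $C=\langle g^{p^a}\rangle$ lies in every conjugate of
$\langle g\rangle$, so it is normal.  The group $G$ acts on $C$ through a
group of order dividing $p^a$.  As $p$ is odd, it acts trivially on
$C^{p^a}$.  Thus $G$ has a cyclic central subgroup of index at most
$p^{3a}$, and so a central series with at most $3a+1$ cyclic factors.
Consequently
$\tau_p(G)\ll_p\exp(G)(a+1)^2\ll\exp(G)\,p^a=|G|$.
\end{remark}

\end{document}
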